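\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{prob}[equation]{Problem}
\newtheorem{ques}[equation]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\db}{\mathsf{d}}
\newcommand{\Db}{\mathsf{D}}
\newcommand{\Bb}{\mathsf{B}}
\newcommand{\dens}{\mathsf{p}}
\newcommand{\Diff}{\mathrm{d}}
\newcommand{\defeq}{\coloneqq}
\newcommand{\set}[1]{\{#1\}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Sharp Constants for Difference Bases in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A difference basis for a finite set $S\subset\Z^k$ is a set $A$ with $A-A\supseteq S$. If $S$ is a large cube, counting gives $|A|^2\geq |S|$, while a small block together with a coarse grid achieves $|A|^2\sim 2|S|$. R\'edei and R\'enyi showed that in dimension one neither bound is sharp. We prove that as $k\to\infty$, the optimal constant tends exponentially fast to that of the block-and-grid construction. Ellipsoids have the same limiting constant. We also show that Rohrbach's conjecture on additive bases, which is false in dimension one, becomes true in the limit, and we find the limiting constant for additive bases of every order.
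\end{abstract}

\maketitle

\section{Introduction}

For a positive integer $n$, put $[n]\defeq\set{1,\ldots,n}$. If $A\subseteq\Z^k$, then $A-A$ is the set of differences of two elements of $A$, and $hA$ is the set of sums of $h$ elements of $A$, not necessarily distinct. A \emph{box} in $\Z^k$ is a product of $k$ intervals of integers, each with at least two elements.

We call $A\subseteq \Z^k$ a \emph{difference basis} for a finite set $S\subset\Z^k$ if $A-A\supseteq S$, and we write $\Db(S)$ for the least size of such a set. Our subject is the following problem, whose case $k=1$ goes back to R\'edei and R\'enyi \cite{RR}:

\begin{prob}\label{prob:main}
How small can a difference basis for the cube $\set{-n,\ldots,n}^k$ be?
\end{prob}

Questions of this kind, for differences and for sums, arise in the design of linear and planar sensor arrays \cite{Moffet,KKR}. The argument of R\'edei and R\'enyi, recalled in Section~\ref{sec:prelim}, shows that the limit
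\[
\db_k^\ast\,\defeq\,\lim_{n\to\infty}\frac{2\,\Db(\set{-n,\ldots,n}^k)^2}{(2n)^k}
\]
exists for every $k$. The normalization makes $\db_1^\ast$ the classical R\'edei--R\'enyi constant. Counting pairs gives $\db_k^\ast\geq2$. Taking the union of a small block and a coarse grid gives $\db_k^\ast\leq4$; this construction wastes all the pairs that lie inside the block or inside the grid.

In dimension one the truth is strictly in between. R\'edei and R\'enyi proved that $2+4/(3\pi)\leq\db_1^\ast\leq8/3$. The upper bound was lowered by Leech \cite{Leech}, by Golay \cite{Golay}, and, to about $2.639$, by Georgiev, G\'omez-Serrano, Tao, and Wagner \cite{GGTW}. Leech also raised the lower bound, and his bound is known not to be attained:

\begin{theo}[Bernshteyn--Tait \cite{BT}]\label{theo:BT}
We have
\[
\db_1^\ast\,>\,2-2\inf_{\theta\neq0}\frac{\sin\theta}{\theta}\,=\,2.4344\ldots.
\]
\end{theo}

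Recent work shows that wasted pairs can often be nearly avoided. If every difference is to be represented many times, the constant analogous to $\db_1^\ast$ is below $2.4368$, by results of Kravitz \cite{Kravitz} and Chen and Gu \cite{CG}. In cyclic groups, Li, Li, and Luo \cite{LLL} attain the counting bound asymptotically. In the plane, products of one-dimensional bases give $\db_2^\ast\leq32/9<4$. Our main result is that in high dimensions the waste of the block-and-grid construction cannot be avoided:

\begin{theo}\label{theo:main}
There are absolute constants $C$, $c>0$ such that, for all $k$,
\[
4-C\exp(-ck)\,\leq\,\db_k^\ast\,\leq\,4.
\]
\end{theo}

The lower bound follows from a stronger statement, which is uniform in the side lengths, does not require $A$ to be a basis, and applies to sums as well.

\begin{theo}\label{theo:box}
There are absolute constants $C$, $c>0$ such that, for every box $Q\subset\Z^k$ and every finite set $A\subset\Z^k$,
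\begin{align*}
|(A+A)\cap Q|\,&\leq\,|A|^2/4+C\exp(-ck)|Q|,\\
|(A-A)\cap Q|\,&\leq\,|A|^2/2+C\exp(-ck)|Q|\qquad\text{if }Q=-Q.
\end{align*}
\end{theo}

The same constants govern ellipsoids, although for a different reason.

\begin{theo}\label{theo:ball}
There is an absolute constant $C$ with the following property. Let $K\subset\R^k$ be an ellipsoid centered at the origin, let $r$ be sufficiently large in terms of $K$, and set $S\defeq rK\cap\Z^k$. Then, for every finite set $A\subset\Z^k$,
\[
|(A+A)\cap S|\leq |A|^2/4+Ck^{-1/5}|S|\quad\text{and}\quad|(A-A)\cap S|\leq |A|^2/2+Ck^{-1/5}|S|.
\]
\end{theo}

By Lemma~\ref{lemma:construction} below, the coefficients $1/4$ and $1/2$ in both theorems are best possible, even for bases.

Let $\Bb_h(S)$ be the least size of a set $A\subset\Z^k$ with $hA\supseteq S$. Rohrbach \cite{Rohrbach} conjectured that $(2+o(1))\sqrt n$ nonnegative integers are needed for their pairwise sums to cover $\set{0,\ldots,n}$. This was disproved by H\"ammerer and Hofmeister \cite{HH}; see also \cite{Kohonen}. Theorem~\ref{theo:box} gives
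\[
\Bb_2(Q)\,\geq\,\bigl(2-O(\exp(-ck))\bigr)\sqrt{|Q|},
\]
so Rohrbach's constant is correct in the limit. We can also find the limiting constant for every order $h$, that is, for the postage stamp problem. Set $\kappa_h\defeq(1-1/h)^{h-1}$.

\begin{theo}\label{theo:order}
Let $h\geq2$ and $\epsilon>0$, and let $k$ be sufficiently large in terms of $h$ and $\epsilon$. Then, for every box $Q\subset\Z^k$ and every finite set $A\subset\Z^k$,
\[
|hA\cap Q|\,\leq\,\kappa_h\frac{|A|^h}{h!}+\epsilon|Q|.
\]
Conversely, for all fixed $h$ and $k$, we have $\Bb_h(\set{0,\ldots,n}^k)^h\leq(h!/\kappa_h+o(1))n^k$ as $n\to\infty$.
\end{theo}

For $h\geq3$, the answer changes if the side length stays bounded.

\begin{theo}\label{theo:fixed}
Let $h$, $n\geq2$ and $\epsilon>0$, let $k$ be sufficiently large in terms of these, and set $Q\defeq\set{0,\ldots,n-1}^k$. Then, for every finite set $A\subset\Z^k$,
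\[
|hA\cap Q|\,\leq\,(|A|/h)^h+\epsilon|Q|.
\]
Consequently, $\Bb_h(Q)=(h+o(1))n^{k/h}$ as $k\to\infty$ through the multiples of $h$.
\end{theo}

For instance, the proportion of useful triples in an optimal basis of order $3$ approaches $4/9$ in the first regime and $2/9$ in the second. The closest earlier result is due to Ellis and Sudakov \cite{ES}, who studied a conjecture of Frein, L\'ev\^eque, and Seb\H{o} \cite{FLS}. In our language, they determined the smallest sets $A\subseteq\set{0,1}^k$ with $hA\supseteq\set{0,1}^k$ when $k$ is a large multiple of $h$.

Our proofs combine Fourier analysis with extremal graph theory. We pick one representation of each covered point and regard the representations as the edges of a hypergraph on $A$. If this hypergraph is too dense, it contains many blow-ups of a small forbidden hypergraph, which for $h=2$ is a triangle. This use of blow-ups follows Alon and Frankl \cite{AF} and Ellis and Sudakov. In most coordinates, a typical blow-up yields several approximate factorizations of the uniform distribution on an interval. As in \cite{BT}, we pass to limiting measures and examine their Fourier transforms. A simple zero of the transform must belong to exactly one factor, a fact familiar from the study of such factorizations \cite{Lewis}, and this rules the blow-up out. The construction in Theorem~\ref{theo:order} relies on the cyclic bases of Jia and Shen \cite{JS}, who adapt a method of Davis.

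\section{Preliminaries}\label{sec:prelim}

\subsubsection*{Measures on the line}

For a probability measure $\mu$ on $\R$, let $\overline\mu$ be its reflection in the origin, and let $\widehat\mu(\theta)\defeq\int\exp(\mathrm i\theta x)\,\Diff\mu(x)$. The point mass at $b$ is denoted by $\delta_b$. With $\gamma$ the standard Gaussian measure, define
\[
\|\mu-\nu\|^2\,\defeq\,\int_\R|\widehat\mu(\theta)-\widehat\nu(\theta)|^2\,\Diff\gamma(\theta).
\]
Let $\upsilon_n$ be the uniform probability measure on $\set{1/n,2/n,\ldots,1}$, and let $\upsilon_\infty$ be the one on $[0,1]$. Then
\[
|\widehat{\upsilon_n}(\theta)|=\left|\frac{\sin(\theta/2)}{n\sin(\theta/(2n))}\right|\qquad\text{and}\qquad|\widehat{\upsilon_\infty}(\theta)|=\left|\frac{\sin(\theta/2)}{\theta/2}\right|,
\]
so $\widehat{\upsilon_n}$ has a simple zero at $2\pi$ whenever $2\leq n\leq\infty$.

\begin{lemma}\label{lemma:compact}
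For $i=1,2,\ldots$, let $n_i\geq2$ be an integer and let $\rho_i=\delta_{b_i}\ast\mu_{1,i}\ast\cdots\ast\mu_{h,i}$, where each $\mu_{\ell,i}$ is a probability measure having $0$ as a median. Suppose that $\|\rho_i-\upsilon_{n_i}\|\to0$. Then, along a subsequence, we have $n_i\to n\leq\infty$, $b_i\to b\in\R$, and $\mu_{\ell,i}\to\mu_\ell$ weakly, where
\[
\delta_b\ast\mu_1\ast\cdots\ast\mu_h=\upsilon_n.
\]
In particular, each $\mu_\ell$ has bounded support.
\end{lemma}

\begin{proof}
We may assume that $n_i\to n$, so that $\widehat{\rho_i}\to\widehat{\upsilon_n}$ in $L^1$ on bounded intervals. Every probability measure $\nu$ satisfies the standard inequality
\[
\nu(\set{x:|x|>2/u})\,\leq\,\frac1u\int_{-u}^u(1-\widehat\nu(\theta))\,\Diff\theta\qquad(u>0).
\]
Apply it to $\rho_i$ and to $\mu_{\ell,i}\ast\overline{\mu_{\ell,i}}$, whose Fourier transform is $|\widehat{\mu_{\ell,i}}|^2\geq|\widehat{\rho_i}|^2$. It shows that these sequences are tight. If $0$ is a median of $\mu$, then
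\[
\mu(\set{x:|x|>R})\,\leq\,2(\mu\ast\overline\mu)(\set{x:|x|>R}).
\]
Hence each sequence $(\mu_{\ell,i})_i$ is tight, and therefore $(b_i)$ is bounded. Now pass to a subsequence along which all of them converge.
\end{proof}

\subsubsection*{Hypergraphs}

An \emph{$h$-graph} $H$ is a finite hypergraph whose edges have $h$ vertices each; $e(H)$ is its number of edges. A \emph{homomorphism} from $F$ to $H$ is a map between the vertex sets that sends every edge onto an edge. Let $\dens(F,H)$ be the probability that a uniformly random map is a homomorphism. An \emph{exact transversal} of $F$ is a set of vertices that meets every edge in exactly one vertex. The triangle $K_3$ has none.

The \emph{blow-up} $F[t]$ is obtained by replacing each vertex $v$ of $F$ with $t$ copies $(v,1)$, \ldots, $(v,t)$, and each edge with the corresponding $t^h$ edges. By Jensen's inequality, replacing one vertex with $t$ copies turns a homomorphism probability $p$ into one that is at least $p^t$. So if $F$ has $m$ vertices, then
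\begin{equation}\label{eq:blowup}
\dens(F[t],H)\,\geq\,\dens(F,H)^{t^m}.
\end{equation}
We need two standard ways of bounding the number of edges.

\begin{lemma}\label{lemma:triangles}
A graph $H$ with $N$ vertices and $T$ triangles satisfies $e(H)\leq N^2/4+3T/N$.
\end{lemma}

\begin{proof}
Assume that $e(H)\geq N^2/4$. An edge $xy$ lies in at least $\deg x+\deg y-N$ triangles, so
\[
3T\,\geq\,\sum_x(\deg x)^2-Ne(H)\,\geq\,\frac{4e(H)}{N}\Bigl(e(H)-\frac{N^2}4\Bigr)\,\geq\,N\Bigl(e(H)-\frac{N^2}4\Bigr).\qedhere
\]
\end{proof}

\begin{lemma}\label{lemma:sample}
Let $m\geq h$, and let $\mathcal F$ be a family of $h$-graphs on $[m]$ such that every $h$-graph on $[m]$ outside $\mathcal F$ has at most $\alpha m^h$ edges. Then every $h$-graph $H$ with $N$ vertices satisfies
\[
\frac{e(H)}{N^h}\,\leq\,\frac{\alpha m^h}{m(m-1)\cdots(m-h+1)}+\sum_{F\in\mathcal F}\dens(F,H).
\]
\end{lemma}

\begin{proof}
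Map $[m]$ to the vertices of $H$ uniformly at random, and let $G$ consist of the $h$-sets that are sent onto edges. The expectation of $e(G)$ is $\binom mh h!\,e(H)/N^h$. It is also at most $\alpha m^h+\binom mh\Pr[G\in\mathcal F]$, and $\Pr[G=F]\leq\dens(F,H)$.
\end{proof}

\subsubsection*{Constructions}

We first explain why $\db_k^\ast$ exists. Let $p$ be prime and $q\defeq p^2+p+1$. Singer \cite{Singer} found a set $D\subseteq\set{0,\ldots,q-1}$ of size $p+1$ whose differences cover all residues modulo $q$. Every integer of absolute value at most $qm$ is then of the form $qx+y$ with $|x|\leq m$ and $y\in D-D$. So if $A$ is a difference basis for $\set{-m,\ldots,m}^k$, then $\set{qa+y:a\in A,\ y\in D^k}$ is one for $\set{-qm,\ldots,qm}^k$. Since the ratio of consecutive primes tends to $1$, the upper limit of the sequence defining $\db^\ast_k$ is at most each of its terms, and the sequence converges.

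For bases of higher order we use the following result, which is trivial when $g=1$.

\begin{theo}[Jia--Shen {\cite[Theorem 2]{JS}}]\label{theo:JS}
Fix $g\geq1$. As $M\to\infty$, the least size of a set $X\subseteq\Z/M\Z$ with $gX=\Z/M\Z$ is $(1+o(1))(g!\,M)^{1/g}$.
\end{theo}

\begin{lemma}\label{lemma:construction}
Fix $h\geq2$ and a convex body $K\subset\R^k$, and let $S\defeq rK\cap\Z^k$. As $r\to\infty$, we have
\[
\Bb_h(S)^h\leq(h!/\kappa_h+o(1))|S|,\qquad\text{and}\qquad\Db(S)^2\leq(2+o(1))|S|\quad\text{if }K=-K.
\]
\end{lemma}

\begin{proof}
Define $b>0$ by $(h-1)^{h-1}b^h/(h-1)!=|S|$, and choose an integer $q$ with $q^k\sim|S|/b$. Then $q\to\infty$ and $q=o(r)$. The homomorphism
\[
\pi\colon\Z^k\to\Z/q^k\Z,\qquad x\mapsto\sum_{j=1}^kq^{j-1}x_j,
\]
is bijective on the block $W\defeq\set{0,\ldots,q-1}^k$. By Theorem~\ref{theo:JS}, there is $X\subseteq W$ with $|X|\sim(h-1)b$ such that $\pi$ maps $(h-1)X$ onto $\Z/q^k\Z$. Let $Y$ be the set of points of $\ker\pi$ within $\ell^\infty$-distance $hq$ of $rK$. The translates of $W$ by the points of $Y$ are disjoint, so $|Y|\leq(1+o(1))b$. We have $S\subseteq(h-1)X+Y$, whence $\Bb_h(S)\leq(1+o(1))hb$. Since $\kappa_h(hb)^h/h!=|S|$, the first bound follows.

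For the second, apply this construction with $h=2$ to $K\cap\set{x:x_1\geq0}$. Then $Y\cup(-X)$ is a difference basis for $S$ of size at most $(2+o(1))\sqrt{|S|/2}$.
\end{proof}

This proves the upper bound in Theorem~\ref{theo:main} and the converse part of Theorem~\ref{theo:order}.

\subsubsection*{The hypergraph of representations}

Let $A$, $S\subset\Z^k$ be finite and nonempty, and put $N\defeq|A|$. We define an $h$-graph $H$ on $A$ and a map $\sigma\colon A^h\to\Z^k$ in two cases.
\begin{itemize}
\item In the \emph{additive case}, $\sigma(a_1,\ldots,a_h)\defeq a_1+\cdots+a_h$. For each $s\in S$ that is a sum of $h$ distinct elements of $A$, we make one such $h$-set an edge.
\item In the \emph{difference case}, $h=2$, $S=-S$, and $\sigma(a_1,a_2)\defeq a_1-a_2$. For each pair $\set{s,-s}\subseteq(A-A)\cap S$ with $s\neq0$, we make one pair with difference $\pm s$ an edge.
\end{itemize}
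In both cases $\sigma$ sends ordered edges into $S$, and different edges receive different values. In particular, each value is taken by at most $h!$ ordered edges. At most $N^{h-1}$ sums have a repeated summand, so in the two cases we have, respectively,
\begin{equation}\label{eq:count}
|hA\cap S|\leq e(H)+N^{h-1}\qquad\text{and}\qquad|(A-A)\cap S|\leq2e(H)+1.
\end{equation}

\section{Proofs of Theorems~\ref{theo:main}, \ref{theo:box}, and \ref{theo:order}}\label{sec:box}

Let $Q=\prod_{j=1}^k(b_j+[n_j])$ be a box, and let $H$ be the hypergraph of representations for $A$ and $S=Q$, in either case. From now on, the $j$-th coordinate of $s\in\Z^k$ is written $s(j)$.

Take an $h$-graph $F$ on $[m]$ with at least one edge, and a map $x=(x_{v,i})$ from $[m]\times[t]$ to $A$. For an edge $e=\set{v_1<\cdots<v_h}$ of $F$ and $I=(i_1,\ldots,i_h)\in[t]^h$, let
\[
s_{e,I}\,\defeq\,\sigma(x_{v_1,i_1},\ldots,x_{v_h,i_h}).
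\]
For each $j\in[k]$, let $\mu_v^j$ be the distribution of $x_{v,i}(j)/n_j$ for uniformly random $i\in[t]$, and let $\rho_e^j$ be the distribution of $(s_{e,I}(j)-b_j)/n_j$ for uniformly random $I\in[t]^h$. Thus $\rho_e^j$ is a translate of the convolution of the measures $\mu_v^j$ with $v\in e$, one of which is reflected in the difference case. Define the \emph{defect} of $x$ by
\[
\Delta(x)\,\defeq\,\frac1k\sum_{j=1}^k\sum_{e}\|\rho_e^j-\upsilon_{n_j}\|^2.
\]
Our first step is to show that homomorphisms with large defect are rare.

\begin{lemma}\label{lemma:defect}
Let $\eta>0$ and $t\geq8h\,e(F)/\eta$. There are $C$, $c>0$, depending only on $F$, $\eta$, and $t$, such that a uniformly random map $x$ satisfies
\[
\Pr\bigl[x\text{ is a homomorphism from $F[t]$ to $H$ and }\Delta(x)\geq\eta\bigr]\,\leq\,C\exp(-ck)\frac{|Q|}{N^h}.
\]
\end{lemma}

\begin{proof}
Set $\tau\defeq\eta/(2e(F))$. For $s$, $s'\in\Z^k$, define
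\[
f_j(s,\theta)\defeq\exp\Bigl(\mathrm i\theta\,\frac{s(j)-b_j}{n_j}\Bigr)-\widehat{\upsilon_{n_j}}(\theta),\qquad
\Gamma(s,s')\defeq\frac1k\sum_{j=1}^k\operatorname{Re}\int_\R f_j(s,\theta)\overline{f_j(s',\theta)}\,\Diff\gamma(\theta).
\]
If $s'$ is fixed and $s$ is uniform in $Q$, then the $k$ summands are independent, have mean zero, and lie in $[-4,4]$. Hoeffding's inequality \cite{Hoeffding} gives
\begin{equation}\label{eq:hoeffding}
|\set{s\in Q:\Gamma(s,s')\geq\tau}|\,\leq\,\exp(-\tau^2k/32)|Q|.
\end{equation}

The average of $f_j(s_{e,I},\theta)$ over $I$ is $\widehat{\rho_e^j}(\theta)-\widehat{\upsilon_{n_j}}(\theta)$. Therefore
\[
\Delta(x)\,=\,\sum_e\frac1{t^{2h}}\sum_{I,\,I'\in[t]^h}\Gamma(s_{e,I},s_{e,I'}).
\]
If $\Delta(x)\geq\eta$, then the term of some edge $e$ is at least $2\tau$. The pairs $I$, $I'$ that agree in some position contribute at most $4h/t\leq\tau$ to that term. Hence $\Gamma(s_{e,I},s_{e,I'})\geq\tau$ for some $I$, $I'$ that differ in every position.

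Now fix $e$ and two such tuples $I$, $I'$, and let $x$ be random. The $h$ points that define $s_{e,I}$ are uniform in $A^h$ and independent of $s_{e,I'}$. By \eqref{eq:hoeffding}, the probability that they form an edge of $H$ and that $\Gamma(s_{e,I},s_{e,I'})\geq\tau$ is at most $h!\exp(-\tau^2k/32)|Q|/N^h$. Summing over $e$, $I$, and $I'$ finishes the proof.
\end{proof}

The next lemma is where the simple zero is used.

\begin{lemma}\label{lemma:forbidden}
If $F$ has no exact transversal, then there are $C$, $c>0$ and $\beta\in(0,1]$, depending only on $F$, such that
\[
\dens(F,H)\,\leq\,\Bigl(C\exp(-ck)\frac{|Q|}{N^h}\Bigr)^{\beta}.
\]
\end{lemma}

\begin{proof}
Consider an integer $n\geq2$, a probability measure $\mu_v$ on $\R$ for each vertex $v$ of $F$, and, for each edge $e$, a translate $\rho_e$ of a convolution with one factor $\mu_v$ or $\overline{\mu_v}$ for each $v\in e$. We claim that
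\begin{equation}\label{eq:gap}
\sum_e\|\rho_e-\upsilon_n\|^2\,\geq\,\eta
\end{equation}
for some $\eta>0$ that depends only on $F$.

If not, there is a sequence of such data along which the sum tends to $0$. We may translate each $\mu_v$ to have median $0$, and we may assume that the choice of reflections is the same throughout. Applying Lemma~\ref{lemma:compact} to the edges one after another, we obtain $2\leq n\leq\infty$ and limit measures $\mu_v$ of bounded support, for all non-isolated vertices $v$, such that
\[
\prod_{v\in e}|\widehat{\mu_v}(\theta)|\,=\,|\widehat{\upsilon_n}(\theta)|\qquad\text{for every edge $e$ and all }\theta\in\R.
\]
The right-hand side vanishes at $2\pi$, so each edge has a vertex $v$ with $\widehat{\mu_v}(2\pi)=0$. No edge has two such vertices: the functions $\widehat{\mu_v}$ are smooth, so the left-hand side would be $O(|\theta-2\pi|^2)$, whereas the zero is simple. These vertices therefore form an exact transversal, and this contradiction proves \eqref{eq:gap}.

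Applying \eqref{eq:gap} in each coordinate, we see that $\Delta(x)\geq\eta$ for every $t$ and every map $x$. For $t\defeq\lceil8h\,e(F)/\eta\rceil$, Lemma~\ref{lemma:defect} now yields $\dens(F[t],H)\leq C\exp(-ck)|Q|/N^h$. By \eqref{eq:blowup}, we can take $\beta\defeq t^{-m}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{theo:box} and \ref{theo:main}]
Both inequalities in Theorem~\ref{theo:box} are trivial if $N^2>4|Q|$, so suppose that $N^2\leq4|Q|$. The graph $H$ has $\dens(K_3,H)N^3/6$ triangles. By Lemmas~\ref{lemma:triangles} and \ref{lemma:forbidden},
\[
e(H)-\frac{N^2}4\,\leq\,\frac{\dens(K_3,H)N^2}2\,\leq\,\frac12C^\beta\exp(-c\beta k)|Q|^\beta N^{2-2\beta}\,\leq\,2C^\beta\exp(-c\beta k)|Q|.
\]
As $|Q|\geq2^k$, we also have $1\leq N\leq2^{1-k/2}|Q|$. Theorem~\ref{theo:box} now follows from \eqref{eq:count}. Applying it to a difference basis for $\set{-n,\ldots,n}^k$ gives the lower bound in Theorem~\ref{theo:main}.
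\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:order}]
Since $|hA|\leq N^h$ and $\kappa_h>1/3$, we may assume that
\[
\epsilon|Q|\,\leq\,N^h\,\leq\,3h!\,|Q|.
\]
An $h$-graph on $[m]$ with an exact transversal of size $ym$ has at most
\[
ym\binom{(1-y)m}{h-1}\,\leq\,\frac{y(1-y)^{h-1}}{(h-1)!}\,m^h\,\leq\,\frac{\kappa_h}{h!}\,m^h
\]
edges. So Lemma~\ref{lemma:sample} applies with $\alpha=\kappa_h/h!$ and with $\mathcal F$ the family of $h$-graphs on $[m]$ that have no exact transversal.

Put $\epsilon'\defeq\epsilon/(9h!)$, and fix $m$ so large that the first term in that lemma is at most $\alpha+\epsilon'$. By Lemma~\ref{lemma:forbidden}, the second term is at most $\epsilon'$ for large $k$. For large $k$ we also have $1/N\leq\epsilon'$, because $N^h\geq\epsilon2^k$. Hence \eqref{eq:count} gives
\[
|hA\cap Q|\,\leq\,(\alpha+3\epsilon')N^h\,\leq\,\alpha N^h+\epsilon|Q|.\qedhere
\]
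\end{proof}

\section{Proof of Theorem~\ref{theo:fixed}}

We keep the notation of Section~\ref{sec:box}, in the additive case, with $Q=\set{0,\ldots,n-1}^k$ and with $h$, $n$, and $\epsilon$ fixed. We may assume that
\begin{equation}\label{eq:range}
\epsilon n^k\,\leq\,N^h\,\leq\,h^hn^k.
\end{equation}
The new ingredient is that the factors of $\upsilon_n$ are uniform distributions whose sizes are determined by their Fourier zeros.

\begin{theo}[Krasner--Ranulac \cite{KR}]\label{theo:KR}
If $1+z+\cdots+z^{n-1}$ is a product of two monic polynomials with nonnegative real coefficients, then all their coefficients are $0$ or $1$.
\end{theo}

Say that $X_1$, \ldots, $X_h\subset\Z$ form a \emph{tiling} if addition maps $X_1\times\cdots\times X_h$ bijectively onto an interval of $n$ integers. For a finite set $X\subset\Z$, let $Z(X)$ be the set of divisors $q>1$ of $n$ such that $\sum_{y\in X}\exp(2\pi\mathrm iy/q)=0$. The polynomial $1+z+\cdots+z^{n-1}$ is the product of the distinct irreducible cyclotomic polynomials $\Phi_q$ over all divisors $q>1$ of $n$. It follows that in a tiling the sets $Z(X_\ell)$ are pairwise disjoint, and
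\begin{equation}\label{eq:size}
|X_\ell|=\prod_{q\in Z(X_\ell)}\Phi_q(1),\qquad\text{while}\qquad n=\prod_{q\mid n,\ q>1}\Phi_q(1).
\end{equation}
All the factors $\Phi_q(1)$ here are positive integers.

\begin{lemma}\label{lemma:tiling}
For every $\xi>0$ there is $\eta>0$ with the following property. Let $\mu_1$, \ldots, $\mu_h$ be probability measures on $\frac1n\Z$, and suppose that a translate $\rho$ of their convolution satisfies $\|\rho-\upsilon_n\|^2<\eta$. Then there is a tiling $X_1$, \ldots, $X_h$ such that each $\mu_\ell$ is within total variation distance $\xi$ of the uniform measure on $\frac1nX_\ell$.
\end{lemma}

\begin{proof}
Take a sequence of counterexamples with $\eta\to0$, and translate each measure by an element of $\frac1n\Z$ so that it has median $0$. By Lemma~\ref{lemma:compact}, along a subsequence the measures converge weakly, and the convolution of the limits is a translate of $\upsilon_n$. On $\frac1n\Z$, weak convergence implies convergence in total variation. By Theorem~\ref{theo:KR}, the limits are uniform on sets $\frac1nX_\ell$, where the $X_\ell$ form a tiling. This is a contradiction.
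\end{proof}

A \emph{core} of an $h$-graph is a set of $h+1$ vertices, any two of which lie in a common edge.

\begin{lemma}\label{lemma:core}
If $F$ has a core, then $\dens(F,H)\to0$ as $k\to\infty$, uniformly over all $A$ satisfying \eqref{eq:range}.
\end{lemma}

\begin{proof}
Put $\lambda\defeq1/(2h(h+1))$, so that $1/h=1/(h+1)+2\lambda$. Choose $0<\xi<1/(4n)$ so small that
\begin{equation}\label{eq:entropy}
n^{2\xi k}\sum_{\ell\leq2\xi k}\binom k\ell\,\leq\,n^{\lambda k}\qquad\text{for all }k.
\end{equation}
Let $\eta$ be given by Lemma~\ref{lemma:tiling}, and fix $t>4n$ large enough for Lemma~\ref{lemma:defect} to apply with $\xi\eta$ in place of $\eta$. By that lemma and \eqref{eq:blowup}, it suffices to show that the homomorphisms $x$ from $F[t]$ to $H$ with $\Delta(x)<\xi\eta$ form a vanishing proportion of all maps.

Consider such a homomorphism. Call a coordinate $j$ \emph{good} if $\sum_e\|\rho_e^j-\upsilon_n\|^2<\eta$. All but at most $\xi k$ coordinates are good. For a good $j$ and an edge $e$, Lemma~\ref{lemma:tiling} provides a tiling $(X_v^j)_{v\in e}$. Among the numbers $x_{v,1}(j)$, \ldots, $x_{v,t}(j)$, each element of $X_v^j$ occurs more than $3t/(4n)$ times, and all other integers together occur at most $\xi t<t/(4n)$ times. Since $t>4n$, for every $i\in[t]$ the set $X_v^j$ coincides with
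\[
Y_{v,i}^j\,\defeq\,\bigl\{y\in\Z:x_{v,i'}(j)=y\text{ for more than $t/(2n)$ indices }i'\neq i\bigr\}.
\]
In particular, $X_v^j$ does not depend on the edge $e$.

As $v$ ranges over the core, the sets $Z(X_v^j)$ are pairwise disjoint. By \eqref{eq:size}, the product of the $h+1$ sizes $|X_v^j|$ is at most $n$. Hence some vertex $v$ of the core satisfies
\[
\prod_{j\text{ good}}|X_v^j|\,\leq\,n^{k/(h+1)}.
\]
By averaging, there is $i\in[t]$ such that $x_{v,i}(j)\in X_v^j$ for all but at most $\xi k$ good coordinates. Thus there is a set $J\subseteq[k]$ such that
\begin{equation}\label{eq:predict}
|J|\geq(1-2\xi)k,\qquad\prod_{j\in J}|Y_{v,i}^j|\leq n^{k/(h+1)},\qquad x_{v,i}(j)\in Y_{v,i}^j\ \text{ for all }j\in J.
\end{equation}

Now fix a vertex $v$ of the core and an index $i$, let $x$ be uniformly random, and condition on all the points other than $x_{v,i}$. This determines the sets $Y_{v,i}^j$. The vertex $(v,i)$ lies in an edge of $F[t]$, so if $x$ is a homomorphism, then $x_{v,i}$ lies in a translate of $Q$ that is also determined. By \eqref{eq:entropy}, at most $n^{k/(h+1)+\lambda k}$ points of this translate satisfy \eqref{eq:predict} for some $J$. By \eqref{eq:range}, the probability that $x_{v,i}$ is one of them is at most $\epsilon^{-1/h}n^{-\lambda k}$. It remains to sum over the $(h+1)t$ choices of $v$ and $i$.
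\end{proof}

We can now finish the proof. Zykov \cite{Zykov} showed that a $K_{h+1}$-free graph on $m$ vertices contains at most $(m/h)^h$ copies of $K_h$. Applying this to the graph of pairs that lie in a common edge, we see that an $h$-graph on $[m]$ with no core has at most $(m/h)^h$ edges. Use Lemma~\ref{lemma:sample} with $\alpha=h^{-h}$ and with $\mathcal F$ the family of $h$-graphs on $[m]$ that have a core. Taking first $m$ and then $k$ large, Lemma~\ref{lemma:core} gives $e(H)\leq(h^{-h}+o(1))N^h$. Together with \eqref{eq:count} and \eqref{eq:range}, this proves the inequality in Theorem~\ref{theo:fixed}, and hence $\Bb_h(Q)\geq(h-o(1))n^{k/h}$.

If $h$ divides $k$, split the coordinates into $h$ equal groups. The points of $Q$ supported in a single group form a basis of order $h$ with at most $hn^{k/h}$ elements. This completes the proof of Theorem~\ref{theo:fixed}.

\section{Proof of Theorem~\ref{theo:ball}}

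Once more we show that there are few triangles, this time using curvature. We may assume that $k$ is large and that $N^2\leq4|S|$. All implied constants in this section are absolute. Equip $\R^k$ with the inner product whose unit ball is $rK$, and write $|x|$ for the associated norm. Let $H$ be the graph of representations for $A$ and $S$, so that $\sigma(x,y)=x\pm y$ with a fixed sign.

Lattice point counts in convex subsets of $rK$ differ from volumes by $o(r^k)$, uniformly in the subset. So, for large $r$, every convex set $U\subseteq rK$ satisfies
\begin{equation}\label{eq:lattice}
|U\cap S|\,\leq\,\Bigl(\frac{\operatorname{vol}U}{\operatorname{vol}(rK)}+2^{-k}\Bigr)|S|.
\end{equation}
Set $w\defeq2(\log k)/k$. Call a point of $A$ \emph{heavy} if at least $N/k$ points of $A$ lie within distance $1/8$ of it, and \emph{light} otherwise. Let $H'$ be obtained from $H$ by deleting the edges $xy$ with $|x\pm y|^2<1-w$ and the edges with two heavy endpoints.

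\begin{lemma}\label{lemma:deleted}
We have $e(H)-e(H')=O(|S|/k)$.
\end{lemma}

\begin{proof}
Recall that different edges have different values. Since $(1-w)^{k/2}\leq1/k$, there are $O(|S|/k)$ edges of the first kind by \eqref{eq:lattice}. A maximal set of heavy points with pairwise distances greater than $1/4$ has at most $k$ elements, and the balls of radius $1/4$ around them cover all heavy points. The values of the edges of the second kind therefore lie in at most $k^2$ balls of radius $1/2$. By \eqref{eq:lattice}, there are $O(k^22^{-k}|S|)$ such edges.
\end{proof}

\begin{lemma}\label{lemma:few}
The number $T$ of triangles in $H'$ is $O(k^{-1/5}N|S|)$.
\end{lemma}

\begin{proof}
For an edge $e$ of $H'$, let $L(e)$ be the number of light common neighbors of its endpoints in $H'$. Every triangle has a light vertex, and $e(H')\leq|S|$, so the Cauchy--Schwarz inequality gives
\[
T^2\,\leq\,\Bigl(\sum_eL(e)\Bigr)^2\,\leq\,|S|\sum_eL(e)^2.
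\]
The last sum counts the triples $(e,z,z')$ in which $z$ and $z'$ are light and adjacent to both endpoints of $e$. As $z$ is light, at most $N^2|S|/k$ of these triples have $|z-z'|\leq1/8$.

Fix $z$ and $z'$ with $|z-z'|>1/8$. If $x$ is adjacent to both in $H'$, then
\[
\pm2\langle x,z-z'\rangle+|z|^2-|z'|^2\,=\,|x\pm z|^2-|x\pm z'|^2\,\in\,[-w,w].
\]
So $\langle x,z-z'\rangle$ lies in an interval of length $w$ that depends only on $z$ and $z'$. Consequently, the values of all edges $e$ counted with $z$ and $z'$ lie in one slab of width at most $16w$. The volume of a hyperplane section of the unit ball is at most $\sqrt k$ times the volume of the ball. By \eqref{eq:lattice}, there are thus $O(w\sqrt k\,|S|)$ such edges. Altogether,
\[
T^2\,=\,O\Bigl(\frac{\log k}{\sqrt k}\,N^2|S|^2\Bigr).\qedhere
\]
\end{proof}

Lemmas~\ref{lemma:triangles}, \ref{lemma:deleted}, and \ref{lemma:few} give $e(H)\leq N^2/4+O(k^{-1/5}|S|)$. For large $r$ we have $N\leq2\sqrt{|S|}\leq|S|/k$, and Theorem~\ref{theo:ball} follows from \eqref{eq:count}.

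\section*{Concluding remarks}

Our results concern the limit of large dimension. They do not determine $\db_1^\ast$ or improve the numerical bounds on it. The constant $c$ in Theorem~\ref{theo:main} comes from a compactness argument, and we have not estimated it. For $h\geq3$, we also do not know how fast the side length has to grow with $k$ for the constant of Theorem~\ref{theo:fixed} to give way to that of Theorem~\ref{theo:order}.

Cubes and ellipsoids lead to the same constant through unrelated arguments, and the construction of Lemma~\ref{lemma:construction} works for every convex body. This suggests the following question. Neither of our arguments answers it for the cross-polytope.

\begin{ques}
Let $K_k\subset\R^k$, $k\geq1$, be convex bodies symmetric about the origin. Is it always true that
\[
\lim_{k\to\infty}\ \liminf_{r\to\infty}\ \frac{\Db(rK_k\cap\Z^k)^2}{|rK_k\cap\Z^k|}\,=\,2\,?
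\]
\end{ques}

\end{document}
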